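\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Scal}{\mathcal S}
\newcommand{\va}{\boldsymbol a}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vpi}{\boldsymbol\pi}
\newcommand{\defeq}{\coloneqq}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}

\title{Normal-Form Correlation in Markov Games by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
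\maketitle

\begin{abstract}
Anagnostides, Daskalakis, Farina, Golowich, Sandholm, and Zhang recently proved that an $\epsilon$-approximate \emph{normal-form correlated equilibrium (NFCE)} of a Markov game can be computed in time $S(AH/\epsilon)^{O(n)}\poly(L)$. Here the game has $n$ players, $S$ states, horizon $H$, at most $A$ actions per player, and bit length $L$. We give a simpler proof of this theorem, including its guarantee conditional on every recommended policy.

We keep the outline of their algorithm, relax its linear program, and replace its analysis. A telescoping sum writes the payoff of any deviation as a constant plus one term per stage, and the linear program bounds each term directly. The proof therefore needs no induced Markov decision process, no optimality principle, and no induction on value functions.
\end{abstract}

\section{Introduction}

In a correlated equilibrium \citep{Aumann74}, a mediator draws a strategy profile and tells each player its own component, and nobody gains by disobeying. When the strategies can be listed, such a distribution can be found by linear programming. In a dynamic game they are too numerous to list, and \citet{PR08} asked what can be computed in that case.

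For a \emph{Markov game}, Aumann's concept is called the \emph{normal-form correlated equilibrium (NFCE)}. Each player receives a whole policy before play begins, so what it is told about one state can influence how it deviates at another. \citet{ADFGSZ26a} showed that approximate NFCEs can nevertheless be found efficiently when the number of players is fixed. Their analysis follows the deviating player. For each policy that might be recommended, it constructs the Markov decision process (MDP) that the player faces and estimates its optimal value by dynamic programming. This note asks whether that construction is needed.

\begin{quote}
\centering
\emph{Can an NFCE be certified without analyzing the deviator's optimal response?}
\end{quote}

\subsection{Our results}

We show that it can, and obtain a short proof of their main theorem.

\begin{maintheorem}[\citealp{ADFGSZ26a}, Main Theorem~1]\label{main}
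Given an $n$-player Markov game of bit length $L$ with $S$ states, horizon $H$, and at most $A$ actions per player, one can compute an $\epsilon$-NFCE in time $S(AH/\epsilon)^{O(n)}\poly(L)$.
\end{maintheorem}

Theorem~\ref{thm:main} gives the full formal version. The algorithm is deterministic and recommends pure Markov policies. Deviations may depend on the history and on the entire recommendation, and their gain is at most $\epsilon$ conditional on \emph{every} recommendation. The only outside results we use are Nash's existence theorem and polynomial-time linear programming, both of which the original proof also uses. The hardness theorems of that paper are separate results, which we do not revisit.

\subsection{Technical overview}

\paragraph{The starting point.}
The design of the algorithm is due to \citet{ADFGSZ26a}. It passes backward through the states. At each state $s$, it guesses a value $v_i(s)$ for every player from a grid and solves a linear program for a distribution $\mu_s$ over joint actions. A Nash equilibrium shows that some guess is feasible. The mediator then samples from the distributions $\mu_s$ independently.

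\paragraph{Telescoping the values.}
We regard the numbers $v_i(s)$ as a potential, and never compare them with optimal continuation values. If $v_i$ vanishes at terminal states, then along every play
\[
 \sum_{t=1}^H r_i(s_t,\va_t)
 =v_i(s_1)+\sum_{t=1}^H\bigl(r_i(s_t,\va_t)+v_i(s_{t+1})-v_i(s_t)\bigr).
\]
No player can affect the first term on the right. Suppose that, at every state and for every recommendation there, the expected summand is at least $0$ for the recommended action and at most $\epsilon/H$ for every action. Then obedience collects at least $0$ from the sum, and any deviation collects at most $\epsilon$. The same two bounds hold at all states, so we never need to know where a deviator would steer the play. We take exactly these bounds as our linear program.

\paragraph{What is no longer needed.}
The original proof computes an exact correlated equilibrium at each state whose conditional payoffs are nearly constant. It then defines the rewards and transitions of a conditional MDP, shows that this MDP reproduces the payoff of every deviation, and uses the optimality of Markov policies to pass to Bellman equations. Finally, it derives one-step bounds from the equilibrium constraints and runs two inductions, one for the obedient value and one for the optimal value. In our proof the one-step bounds are the constraints themselves, and the identity above does the work of the other steps. It treats obedience and history-dependent deviations in one calculation. From their analysis we retain the observation that independent sampling leaves a player with only its local recommendation as information about the current draw.

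\section{Further related work}

\paragraph{Telescoping in Markov games.}
The identity above is standard. It underlies potential-based reward shaping, introduced for MDPs by \citet{NHR99} and extended to Nash equilibria of stochastic games by \citet{LSG11}. It also underlies the performance difference lemma of \citet{KL02}. Our contribution is to use it, conditional on a full policy recommendation, as the entire verification of an NFCE. Backward induction with Nash equilibria of stage games appears in \citet{KMS00}.

\paragraph{Constant expectation.}
Correlated equilibria in which a player's expected payoff is the same for all its recommendations were studied by \citet{Sorin98} and \citet{Heller12}. \citet{ADFGSZ26a} discovered their algorithmic role. They also showed that computing an NFCE with independent draws across states is at least as hard as approximating such an equilibrium. Consistently with this, solutions of our program have the constant-expectation property approximately.

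\paragraph{Beyond Markov games.}
For extensive-form games, \citet{DDFG24} and \citet{PR24} give polynomial-time algorithms for every fixed $\epsilon$, and \citet{CHPS26} place the exact problem in $\mathsf{PPAD}$. For multilinear games on polytopes, \citet{ADFGSZ26b} prove that finding a correlated equilibrium with prescribed polynomial support is $\mathsf{PPAD}$-hard at exponentially small error. Apart from the original, we know of no earlier proof of Main Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Normal-form games}

A normal-form game has finite action sets $\Acal_1,\dots,\Acal_n$ and payoffs $g_i:\Acal\to\mathbb R$, where $\Acal\defeq\prod_i\Acal_i$. Payoffs extend to mixed strategies by taking expectations. Throughout, $A\ge2$ bounds the size of each player's action set. We use two classical facts.
\begin{itemize}
\item \citep{Nash51} Every such game has a profile $\vx$ of independent mixed strategies with $g_i(b,\vx_{-i})\le g_i(\vx)$ for all $i$ and $b\in\Acal_i$. Equality holds whenever $x_i(b)>0$.
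\item \citep{Khachiyan79} Given a system of rational linear inequalities, one can find a rational solution or report that none exists, in time polynomial in the bit length of the system.
\end{itemize}

\subsection{Markov games}

We label each state by its stage, so the states form disjoint finite sets $\Scal_1,\dots,\Scal_{H+1}$. Those in $\Scal_{H+1}$ are terminal, and $S$ counts the others. Play starts at $s_1\sim\lambda\in\Delta(\Scal_1)$. At $s\in\Scal_t$ with $t\le H$, the players choose a joint action $\va\in\Acal_s\defeq\prod_i\Acal_{i,s}$. Player $i$ earns $r_i(s,\va)$, and the next state is drawn from $P(\cdot\mid s,\va)\in\Delta(\Scal_{t+1})$ with fresh randomness. As in \citet{ADFGSZ26a}, rewards lie in $[0,1/H]$ and all data are given as explicit rational tables. We write $L$ for the bit length of the input.

A \emph{pure policy} of player $i$ assigns an action in $\Acal_{i,s_t}$ to each history $h_t=(s_1,\va_1,\dots,\va_{t-1},s_t)$. It is \emph{Markov} if that action depends only on $s_t$. For a policy profile $\vpi$, let $u_i(\vpi)$ be the expected total reward of player $i$.

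\begin{definition}
A distribution $\rho$ over pure policy profiles is an \emph{$\epsilon$-conditional NFCE} if
\[
 \E_{\vpi\sim\rho}\bigl[u_i(\sigma,\vpi_{-i})-u_i(\tau,\vpi_{-i})\mid\pi_i=\tau\bigr]\le\epsilon
\]
for every player $i$ and all pure policies $\tau,\sigma$ of that player with $\Pr[\pi_i=\tau]>0$.
\end{definition}

The deviation $\sigma$ may be chosen separately for each recommendation $\tau$. Averaging over $\tau$ shows that no map from recommendations to policies gains more than $\epsilon$ in expectation, which is the usual definition of an $\epsilon$-NFCE. Randomized deviations are mixtures of pure ones, so they are covered too.

\section{Computing the recommendations at one state}\label{sec:local}

The following is a relaxation of the grid program in Section~4 of \citet{ADFGSZ26a}.

\begin{proposition}\label{prop:local}
Let $K$ be a positive integer, and let $g_1,\dots,g_n:\Acal\to[0,c]$ be a game of bit length $L'$, where $c\le1$. In time $(AK)^{O(n)}\poly(L')$, one can find $\mu\in\Delta(\Acal)$ and multiples $v_1,\dots,v_n\in[0,c]$ of $1/K$ such that
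\begin{equation}\label{eq:local}
 \E_{\va\sim\mu}[g_i(\va)\mid a_i]\ge v_i
 \qquad\text{and}\qquad
 \E_{\va\sim\mu}[g_i(b,\va_{-i})\mid a_i]\le v_i+\frac1K
\end{equation}
for every player $i$, every $a_i$ of positive probability, and every $b\in\Acal_i$.
\end{proposition}

For fixed $\vv$, these conditions are linear in $\mu$ once denominators are cleared. A Nash equilibrium satisfies them when $\vv$ is its payoff vector rounded down, so it suffices to try every $\vv$. Appendix~\ref{app} gives the details.

A solution need not be a correlated equilibrium. For example, if a single player has two actions worth $0$ and $1/K$, then every $\mu$ satisfies~\eqref{eq:local} with $v_1=0$.

\section{From one state to an NFCE of the Markov game}

Algorithm~\ref{alg} applies Proposition~\ref{prop:local} once per state. Its output represents the following distribution $\rho$. For each nonterminal state $s$, the mediator independently draws a joint action $\vpi(s)\sim\mu_s$. It then gives player $i$ the Markov policy $\pi_i:s\mapsto\pi_i(s)$.

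\begin{algorithm}[ht]
\caption{The backward pass of \citet{ADFGSZ26a}, with the relaxed program}
\label{alg}
\DontPrintSemicolon
\KwIn{A Markov game and a rational $\epsilon\in(0,1]$.}
Set $K\gets\lceil H/\epsilon\rceil$, and $\vv(s)\gets\boldsymbol 0$ for all $s\in\Scal_{H+1}$\;
\For{$t=H,\dots,1$ \textup{and each} $s\in\Scal_t$}{
 Set $g_i(s,\va)\gets r_i(s,\va)+\sum_{s'}P(s'\mid s,\va)\,v_i(s')$ for all $i$ and $\va\in\Acal_s$\;
 Obtain $\mu_s$ and $\vv(s)$ from Proposition~\ref{prop:local} for the game $g(s,\cdot)$, with $c=(H-t+1)/H$\;
}
\Return{the distributions $\mu_s$}\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} runs in time $S(AH/\epsilon)^{O(n)}\poly(L)$, and $\rho$ is an $\epsilon$-conditional NFCE.
\end{theorem}

\begin{proof}
\emph{Running time.}
The values from stage $t+1$ are multiples of $1/K$ in $[0,(H-t)/H]$. Hence the payoffs formed at stage $t$ lie in $[0,(H-t+1)/H]$, as the proposition requires, and can be written down in time $\poly(L,\log K)$. There are $S$ calls and $K\le2H/\epsilon$, which gives the bound.

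\medskip\noindent\emph{Equilibrium.}
Fix a player $i$, a policy $\tau$ for which the event $R\defeq\{\pi_i=\tau\}$ has positive probability, and a pure policy $\sigma$. Draw $\vpi\sim\rho$ and play the game under $(\sigma,\vpi_{-i})$. Transitions use fresh randomness, so
$\E[g_i(s_t,\va_t)\mid R]=\E[r_i(s_t,\va_t)+v_i(s_{t+1})\mid R]$.
Summing over $t$ and using $v_i(s_{H+1})=0$ gives
\begin{equation}\label{eq:telescope}
 \E[u_i(\sigma,\vpi_{-i})\mid R]
 =\bar v_i+\sum_{t=1}^H\E\bigl[g_i(s_t,\va_t)-v_i(s_t)\mid R\bigr],
 \qquad\text{where }\bar v_i\defeq\E_{s\sim\lambda}[v_i(s)].
\end{equation}

To bound the $t$-th term, condition further on a history $h_t=h$ of positive probability given $R$, and let $s$ be its last state. The conditioning event is
\[
 \{\pi_i(s)=\tau(s)\}\ \cap\ \{h_t=h\text{ and }\pi_i(s')=\tau(s')\text{ for all }s'\ne s\}.
\]
The second event is independent of $\vpi(s)$, because the draws are independent across states and play under $(\sigma,\vpi_{-i})$ does not consult $\vpi(s)$ before stage $t$. So the conditional law of $\vpi(s)$ is $\mu_s$ given that its $i$-th coordinate is $\tau(s)$. The joint action played is $\va_t=(\sigma(h),\vpi_{-i}(s))$. By~\eqref{eq:local} with $b=\sigma(h)$, the conditional expectation of $g_i(s,\va_t)-v_i(s)$ is at most $1/K$, and it is nonnegative if $\sigma=\tau$.

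Averaging over $h$ gives the same bounds for each term of the sum in~\eqref{eq:telescope}. We apply the upper bound to $\sigma$, and the lower bound with $\tau$ in place of $\sigma$, to conclude that
\[
 \E[u_i(\sigma,\vpi_{-i})\mid R]\ \le\ \bar v_i+\frac HK\ \le\ \E[u_i(\tau,\vpi_{-i})\mid R]+\epsilon.\qedhere
\]
\end{proof}

The equilibrium argument uses only the inequalities~\eqref{eq:local} with slack at most $\epsilon/H$. The distributions computed by \citet{ADFGSZ26a} satisfy them, so the argument also proves that their algorithm is correct as it stands.

\section{Conclusion}

When recommendations are drawn independently across states, two families of linear inequalities per state imply all the incentive constraints of an approximate NFCE, and the implication is a single summation. The search over $(K+1)^n$ value vectors at each state remains. Our argument does not address the question of \citet{ADFGSZ26a} of whether correlation across states can remove the exponential dependence on the number of players.

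\begin{thebibliography}{99}

\bibitem[Anagnostides et~al.(2026a)]{ADFGSZ26a}
I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang.
Normal-form correlation in Markov games. arXiv:2610.03621, 2026a.

\bibitem[Anagnostides et~al.(2026b)]{ADFGSZ26b}
I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang.
Fixed sets and the hardness of computing correlated equilibria. arXiv:2610.28141, 2026b.

\bibitem[Aumann(1974)]{Aumann74}
R.~J. Aumann. Subjectivity and correlation in randomized strategies.
\emph{Journal of Mathematical Economics}, 1:67--96, 1974.

\bibitem[Cheval et~al.(2026)]{CHPS26}
V.~Cheval, F.~Horn, S.~Paul, and M.~Shirmohammadi.
Computing normal-form correlated equilibria in extensive-form games is in PPAD. arXiv:2611.34897, 2026.

\bibitem[Dagan et~al.(2024)]{DDFG24}
Y.~Dagan, C.~Daskalakis, M.~Fishelson, and N.~Golowich.
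From external to swap regret 2.0: An efficient reduction for large action spaces. In \emph{STOC}, 2024.

\bibitem[Heller(2012)]{Heller12}
Y.~Heller. Sequential correlated equilibria in stopping games.
\emph{Operations Research}, 60:209--224, 2012.

\bibitem[Kakade and Langford(2002)]{KL02}
S.~Kakade and J.~Langford. Approximately optimal approximate reinforcement learning. In \emph{ICML}, 2002.

\bibitem[Kearns et~al.(2000)]{KMS00}
M.~Kearns, Y.~Mansour, and S.~Singh. Fast planning in stochastic games. In \emph{UAI}, 2000.

\bibitem[Khachiyan(1979)]{Khachiyan79}
L.~G. Khachiyan. A polynomial algorithm in linear programming.
\emph{Doklady Akademii Nauk SSSR}, 244:1093--1096, 1979.

\bibitem[Lu et~al.(2011)]{LSG11}
X.~Lu, H.~M. Schwartz, and S.~N. Givigi.
Policy invariance under reward transformations for general-sum stochastic games.
\emph{Journal of Artificial Intelligence Research}, 41:397--406, 2011. arXiv:1401.3907.

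\bibitem[Nash(1951)]{Nash51}
J.~Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54:286--295, 1951.

\bibitem[Ng et~al.(1999)]{NHR99}
A.~Y. Ng, D.~Harada, and S.~Russell.
Policy invariance under reward transformations: Theory and application to reward shaping. In \emph{ICML}, 1999.

\bibitem[Papadimitriou and Roughgarden(2008)]{PR08}
C.~H. Papadimitriou and T.~Roughgarden. Computing correlated equilibria in multi-player games.
\emph{Journal of the ACM}, 55(3), 2008.

\bibitem[Peng and Rubinstein(2024)]{PR24}
B.~Peng and A.~Rubinstein.
Fast swap regret minimization and applications to approximate correlated equilibria. In \emph{STOC}, 2024.

\bibitem[Sorin(1998)]{Sorin98}
S.~Sorin. Distribution equilibrium I. Working paper, 1998.

\end{thebibliography}

\appendix

\section{Omitted proof from Section~\ref{sec:local}}\label{app}

The use of a rounded Nash equilibrium as a witness follows \citet{ADFGSZ26a}.

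\begin{proof}[Proof of Proposition~\ref{prop:local}]
Multiplying~\eqref{eq:local} by the probability of $a_i$ gives
\[
 \sum_{\va_{-i}}\mu(\va)\bigl(g_i(\va)-v_i\bigr)\ge0
 \qquad\text{and}\qquad
 \sum_{\va_{-i}}\mu(\va)\Bigl(g_i(b,\va_{-i})-v_i-\frac1K\Bigr)\le0.
\]
Both hold trivially when $a_i$ has probability zero, so we may impose them for all $i$, $a_i$, and $b$. For fixed $\vv$, this is a linear program over $\Delta(\Acal)$ with at most $A^n$ variables and $nA(A+1)$ further constraints. We solve it for each of the at most $(K+1)^n$ candidates $\vv$, which takes the stated time.

To see that some candidate is feasible, take a Nash equilibrium $\vx$, and set $\mu\defeq\bigotimes_i x_i$ and $v_i\defeq\lfloor Kg_i(\vx)\rfloor/K\in[0,c]$. Conditioning on $a_i$ does not change the law of $\va_{-i}$. The first expectation in~\eqref{eq:local} is therefore $g_i(a_i,\vx_{-i})=g_i(\vx)\ge v_i$, and the second is $g_i(b,\vx_{-i})\le g_i(\vx)\le v_i+1/K$.
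\end{proof}

\end{document}
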